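\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\medskip\noindent{\bf Proof:}\ \ }
\newcommand{\Proofof}[1]{\medskip\noindent{\bf Proof of #1:}\ \ }
\newcommand{\qed}{\leavevmode\unskip\penalty9999
                  \hbox{}\nobreak\hfill$\square$\goodbreak\medskip}

\begin{document}
\title{Sharp tail formulae for sums\\ of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hitczenko and Montgomery-Smith determined the tail of a sum of independent
real random variables up to constant factors in the level and in the
probability, assuming the strong L\'evy property.  We give a sequence of
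formulae that need no hypothesis, and whose constants all tend to $1$,
uniformly over all sums.  We then show that the best constant for the
truncated exponential formula is $2+o(1)$, again with no hypothesis.
Finally we give a formula for sums in UMD spaces and in $L_1$, and show that
it fails in $c_0$.
\\
\\
Keywords: sum of independent random variables, tail distributions,
quantiles, saddlepoint approximation, reflection principle, decoupling.
\\
\\
A.M.S.\ Classification (2020): Primary 60G50, 60E15; Secondary 60F10, 46B09.
\end{abstract}

\section{Introduction}
\label{intro}

Let $X_1,\dots,X_N$ be independent random variables, and let
$$ S=\sum_{n=1}^N X_n .$$
How accurately can the tail of $S$ be read from the laws of the summands, if
nothing is assumed about those laws?  Write $S^*$ for the decreasing
rearrangement of $|S|$.  The main theorem of Hitczenko and Montgomery-Smith
(2001, Theorem~5.1) provides a function $F$, built from truncated moment
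generating functions, such that
\begin{equation}
\label{old}
 c^{-1}F(ct)\le S^*(t)\le c\,F(t/c) .
\end{equation}
The summands must be real valued and have the strong L\'evy property, that is,
every subsum of the truncated variables must be dominated in distribution by
every larger subsum.  The constant $c$ depends on the constants in that
property.  We will improve this theorem in three ways.

The first and main result removes the hypothesis and makes all four constants
in (\ref{old}) tend to $1$.  For each $k$ we define a function $F_k$ by
integrating over the $k$ largest summands and using only the moment generating
functions of the others.  We prove that for all independent real random
variables and all $0<t<1$,
$$ \frac{F_k((1+2^{-k})t)}{1+\eps}\le S^*(t)\le\frac{F_k((1-2^{-k})t)}{1-\eps},
   \qquad \eps=\frac{c}{(1-t)\sqrt k}, $$
whenever $\eps<1$, where $c$ is universal.  Thus the number of summands that
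must be treated exactly does not grow with $N$, nor as $t\to0$.  The same holds
for one sided tails.  For nonnegative summands the relative error is at most
$11/k$, and $t$ need not be changed at all.

The second result concerns the simpler formula in which one only truncates and
applies the exponential Markov inequality.  We show that, for arbitrary
independent real summands, this overestimates the distance from the median to
an upper quantile by a factor of at most $2+o(1)$ as $t\to0$, allowing a factor
$4$ in the probability.  No choice of truncation gives a constant below $2$.

The third result is a version of (\ref{old}) for arbitrary independent
summands in a Banach space that satisfies the decoupling inequality.  Here we
make no claim that the constants are sharp.

We now describe the earlier work.  For identically distributed summands, Hahn
and Klass (1997) showed that a truncated exponential bound $B$ for a one sided
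tail probability can be reversed, with a multiple of $B^2$ as the lower bound.
Lata{\l}a (1997) found the moments of positive or symmetric sums up to
universal constants, and this led to (\ref{old}).  The strongest later results
that we know are those of Klass and Nowicki.  In 2007 they located the
quantiles of symmetric sums to within a factor $4$, allowing a factor of about
$4$ in the probability.  In 2010 they treated one sided quantiles of arbitrary
independent summands, after a canonical transformation, again with a fixed loss
in both variables.  So bounds without the L\'evy property are not new in
themselves.  The gain in the real case is that the constants become sharp.

More precise estimates have been available under restrictions.  Talagrand
(1995) and Fan, Grama and Liu (2015) compared the tail of a sum of bounded
variables with the exponential bound multiplied by Mills' ratio.  Their two
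sided estimates cover deviations up to a small multiple of the variance divided
by the bound on the summands.  For the binomial law, Alfers and Dinges (1984)
and Zubkov and Serov (2013) proved much more: the normal approximation to the
signed root of the Cram\'er transform locates {\em every\/} quantile to within
one unit.  The signed root is also the leading term in the saddlepoint formula
of Lugannani and Rice (1980).

Our first tool extends that binomial inequality to all sums of independent
bounded variables, with $11$ units in place of one.  The proof combines
exponential tilting with the Berry--Esseen theorem, as in the works of
Talagrand and of Fan, Grama and Liu.  The point is to measure the error as a
shift of the level, which removes all restrictions on the range.  Our second
tool says that the tail of such a sum is log-concave up to a shift of exactly
one unit.  It comes from exchanging the ends of two random walks, a device
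familiar from Karlin and McGregor (1959).  Log-concave hulls of tails were used
earlier, for upper bounds, by Bentkus (2004).

Section~\ref{Defins} fixes the notation.  Sections~\ref{Saddle}
and~\ref{Reflect} contain the two tools.  The main theorem is in
Section~\ref{Tail}, the constant $2$ is obtained in Section~\ref{Exp}, and
vector valued sums are treated in Section~\ref{Vector}.

\section{Notation and definitions}
\label{Defins}

All sequences are finite, and until Section~\ref{Vector} all random variables
are real valued.  For a set $A$ of indices, $S_A=\sum_{n\in A}X_n$.  A prime on
a random variable denotes an independent copy.  The letter $Z$ denotes a
standard normal variable, independent of everything else, with density $\phi$
and tail $\Pb(z)=\Pr(Z>z)$.

For $0<t<1$, the {\em upper quantile\/} of $S$ is
$$ q(t)=\inf\{x:\Pr(S>x)\le t\}, $$
so that $\Pr(S>q(t))\le t\le\Pr(S\ge q(t))$.  The variable $q(\Pb(Z))$ has the
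same law as $S$.  The upper quantile of $|S|$ is $S^*(t)$.

If the summands are bounded above, put
$$ \Lambda(\theta)=\sum_n\log\E e^{\theta X_n},\qquad
   Q(p)=\inf_{\theta>0}\frac{\Lambda(\theta)+p}{\theta}\quad(p\ge0). $$
Markov's inequality gives $\Pr(S>Q(p))\le e^{-p}$.  If the summands are
bounded, define the {\em saddlepoint function\/} $g$ by $g(z)=Q(z^2/2)$ for
$z\ge0$, and $g(z)=-Q_-(z^2/2)$ for $z<0$, where $Q_-$ is formed from $(-X_n)$.

We recall some standard facts.  Suppose that $S$ is bounded and not constant,
with essential supremum $b$.  The function
$$ H(\theta)=\theta\Lambda'(\theta)-\Lambda(\theta)
            =\int_0^\theta\tau\Lambda''(\tau)\,d\tau $$
increases on $[0,\infty)$ from $0$ to $-\log\Pr(S=b)$.  For $z\ge0$ there are
therefore two possibilities.  Either $z^2/2=H(\theta)$ for some $\theta\ge0$,
and $g(z)=\Lambda'(\theta)$; or else $g(z)=b$ and $\Pr(S=b)\ge e^{-z^2/2}$.  In
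particular $g$ is continuous and nondecreasing.  We have
$\Pr(g(Z)>x)=\Pb(r(x))$, where $r(x)=\sup\{z:g(z)\le x\}$.  Strictly between
the essential bounds of $S$, this inverse is the signed root
$$ r(x)=\operatorname{sgn}(x-\E S)\,
        \Bigl(2\sup_\theta\,(\theta x-\Lambda(\theta))\Bigr)^{1/2}. $$

We say that the summands have {\em width at most $w$\/} if each takes its values
in some interval of length $w$.  The intervals may differ.

\section{The Saddlepoint Inequality}
\label{Saddle}

The next result has no restriction on $z$ or on the variance, and no loss in
the probability.

\begin{thm}
\label{saddle}
If the independent summands have width at most $w$, then for all real $z$
\begin{equation}
\label{two}
 \Pr(S>g(z)+11w)\le\Pb(z)\le\Pr(S\ge g(z)-11w).
\end{equation}
Consequently $|q(\Pb(z))-g(z)|\le11w$.
\end{thm}

The constant cannot be less than $1$.  To see this, take a single Bernoulli
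variable with mean $\Pb(z)$, and let $z\to\infty$.  We do not know whether $1$
suffices.

\Proof  The last assertion follows from (\ref{two}) and the continuity of $g$.
To prove (\ref{two}), we may suppose that $w=1$ and that $S$ is not constant.
Replacing $S$ by $-S$ interchanges the two inequalities, so we may suppose that
$z\ge0$.  Both are clear in the second possibility of Section~\ref{Defins}, as
$\Pb(z)\le\frac12e^{-z^2/2}$.  So let $z^2/2=H(\theta)$, and put
$$ x=g(z)=\Lambda'(\theta),\qquad\sigma^2=\Lambda''(\theta),\qquad
   s=\theta\sigma,\qquad W=S-x. $$
Let $\Pr_\theta$ have density $e^{\theta S-\Lambda(\theta)}$.  Under this
measure the summands are independent, and $W$ has mean $0$ and variance
$\sigma^2$.  For every event $B$ we have
$\Pr(B)=e^{-z^2/2}\E_\theta(e^{-\theta W};B)$.  Set
$$ \psi(z)=e^{z^2/2}\,\Pb(z)=\int_0^\infty e^{-zy}\phi(y)\,dy. $$
We must show that
\begin{equation}
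\label{goal}
 \E_\theta(e^{-\theta W};W>11)\le\psi(z)\le\E_\theta(e^{-\theta W};W\ge-11).
\end{equation}

Under any tilt, the third absolute central moment of each summand is at most
its variance.  Hence $|\Lambda'''|\le\Lambda''$, and so
$e^{-\theta}\sigma^2\le\Lambda''(\tau)\le e^\theta\sigma^2$ for
$0\le\tau\le\theta$.  The integral formula for $H$ now gives
$e^{-\theta/2}s\le z\le e^{\theta/2}s$.  Since $\psi(z)$ decreases and
$z\psi(z)$ increases,
\begin{equation}
\label{psi}
 e^{-\theta/2}\psi(s)\le\psi(z)\le e^{\theta/2}\psi(s).
\end{equation}

Suppose first that $\sigma\ge3$.  The Berry--Esseen theorem, with the constant
of Shevtsova (2010), bounds the uniform distance between the distribution
functions of $W$ under $\Pr_\theta$ and of $\sigma Z$ by $0.56$ times the
Lyapunov ratio.  Here that ratio is at most $1/\sigma$.  So if $f$ has total
variation $V$, then
$$ |\E_\theta f(W)-\E f(\sigma Z)|\le0.56\,V/\sigma. $$
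Also,
$$ \sigma\Pr(\tfrac12<\sigma Z\le11)=\int_{1/2}^{11}\phi(y/\sigma)\,dy
   \ge\int_{1/2}^{11}\phi(y/3)\,dy>1.2. $$
Take $f(y)=e^{-\theta y}I_{y>11}$, for which $V\le2e^{-11\theta}$.  Then
\begin{eqnarray*}
 \E_\theta f(W)
 &\le&\E f(\sigma Z)+e^{-11\theta}\Pr(\tfrac12<\sigma Z\le11)\\
 &\le&\E(e^{-\theta\sigma Z};\sigma Z>\tfrac12)
 \ \le\ e^{-\theta/2}\psi(s).
\end{eqnarray*}
With (\ref{psi}), this is the left side of (\ref{goal}).  Next take
$f(y)=\min\{1,e^{-\theta(y+1/2)}\}I_{y\ge-11}$, for which $V\le2$, and put
$a=1/(2\sigma)$.  Using $\phi(y-a)\ge(1-a^2/2)\phi(y)$ for $y\ge0$, and
$\psi\le\frac12$, we get
$$ \E_\theta f(W)
   \ge\frac{1.2-1.12}{\sigma}+\int_0^\infty e^{-sy}\phi(y-a)\,dy
   \ge\frac{0.08}{\sigma}+\psi(s)-\frac1{16\sigma^2}\ge\psi(s). $$
Since $e^{-\theta y}I_{y\ge-11}\ge e^{\theta/2}f(y)$, the right side of
(\ref{goal}) follows from (\ref{psi}).

Now suppose that $\sigma<3$.  By Chebyshev's inequality, the left side of
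(\ref{goal}) is at most $\frac9{121}e^{-11\theta}$.  The standard bound
$\psi(s)\ge1/(\sqrt{2\pi}(1+s))$ and (\ref{psi}) give
$\psi(z)\ge e^{-7\theta/2}/\sqrt{2\pi}$, which is larger.

For the other inequality we use a smaller tilt.  Choose $\tau\in[0,\theta]$
with $\Lambda'(\tau)=x-5.5$ if this is possible, and otherwise let $\tau=0$.
In both cases $0\le x-\Lambda'(\tau)\le5.5$.  Integrating
$|\Lambda'''|\le\Lambda''$ gives $\Lambda''(\tau)\le9+5.5$, and therefore
$$ {\textstyle\Pr_\tau}(|S-\Lambda'(\tau)|\le5.5)\ge1-14.5/30.25>\tfrac12. $$
If $\tau=0$, then $\Pr(S\ge x-11)>\frac12\ge\Pb(z)$.  Otherwise the event above
is $\{x-11\le S\le x\}$.  Since $\tau x-\Lambda(\tau)\le H(\theta)$, we obtain
$$ \Pr(S\ge x-11)\ge\tfrac12e^{\Lambda(\tau)-\tau x}
   \ge\tfrac12e^{-z^2/2}\ge\Pb(z). $$
\qed

\section{The Reflection Inequality}
\label{Reflect}

For the best constant in the exponential formula, a shift of $11w$ is too
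large.  This section shows that far in the tail a shift of $w$ is essentially
enough.  Write $T(x)=\Pr(S>x)$.

\begin{prop}
\label{reflect}
If the independent summands have width at most $w$, and $a\le x\le b$, then
$$ T(a)\,T(b)\le T(x)\,T(a+b-x-w). $$
\end{prop}

\Proof  Put $h=x-a$ and $\Delta_j=\sum_{n\le j}(X_n-X_n')$.  Let $\tau$ be the
first $j$ with $\Delta_j>h$, if there is one, and exchange $X_n$ with $X_n'$ for
all $n>\tau$.  Whether a pair is exchanged depends only on the earlier pairs.
So the new sums $\tilde S$ and $\tilde S'$ are again independent copies of $S$.

Suppose that $S>b$ and $S'>a$.  If $\tau$ exists, then
$h<\Delta_\tau\le h+w$, so that
$$ \tilde S=S'+\Delta_\tau>x,\qquad\tilde S'=S-\Delta_\tau>b-h-w. $$
If it does not, then $\tilde S=S>x$ and $\tilde S'=S'\ge S-h>b-h$.  Taking
probabilities gives the result.
\qed

\begin{cor}
\label{tangent}
Under the same hypothesis, if $T(x)>0$, then there is $\theta\ge0$ such that
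$$ T(y)\le T(x)\,e^{-\theta(y-x-w)}\qquad\text{for all real }y. $$
\end{cor}

\Proof  For $\theta\ge0$, let
$$ K_-(\theta)=\sup_{a\le x}e^{\theta(a-x)}T(a),\qquad
   K_+(\theta)=\sup_{b\ge x}e^{\theta(b-x)}T(b). $$
These are finite and continuous, because $S$ is bounded.  We have $K_-\le1$ and
$K_-(0)=1\ge K_+(0)$.  Also $K_+(\theta)\to\infty$, since $T(b)>0$ for some
$b>x$.  So for some $\theta$ they have a common value
$K=\sup_ye^{\theta(y-x)}T(y)$.  Multiply the inequality of
Proposition~\ref{reflect} by $e^{\theta(a+b-2x)}$, and take the supremum over
$a$ and $b$.  This gives $K^2\le T(x)e^{\theta w}K$, as required.
\qed

We use this to reverse the exponential Markov inequality for summands that are
bounded only from above.

\begin{thm}
\label{reverse}
There is a universal constant $p_0$ with the following property.  Suppose that
the $X_n$ are independent, that $X_n\le u$ and $\Pr(X_n\ge0)\ge1/4$ for all
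$n$, and that $\Pr(S\ge m)\ge1/3$.  Then for $p\ge p_0$
$$ Q(p+1)-m\le\Bigl(1+\frac{9\log p}{p}\Bigr)\bigl(q(e^{-p})+u-m\bigr). $$
\end{thm}

Summands approaching the normal limit show that the order $(\log p)/p$ cannot
be improved.

\Proof  Throughout, $p$ is larger than a suitable universal constant.  Fix
$x>q(e^{-p})$, so that $T(x)\le e^{-p}$ and $x>m$.  Put
$$ d=x+u-m,\qquad v=\frac{3d\log p}{p},\qquad\alpha_n=\Pr(X_n<-v). $$

We first show that $\sum_n\alpha_n\le h$, where $h=p/10$.  If not, choose a set
$J$ with $h<\sum_{n\in J}\alpha_n\le h+1$.  For $n\in J$, whenever $X_n<-v$,
replace $X_n$ by an independent sample from its law conditioned on $X_n\ge0$.
The new $n$th variable has density at most $1+4\alpha_n$ with respect to the
old one.  By Chebyshev's inequality, there are at least $h/2$ replacements with
probability at least $5/6$.  Hence, with probability at least $1/6$, the new
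sum exceeds $m+vh/2$, which is at least $x$.  It follows that
$T(x)\ge\frac16e^{-4(h+1)}>e^{-p}$, a contradiction.

Let $B$ be the event that $X_n\ge-v$ for all $n$.  As $\alpha_n\le3/4$, we have
$\Pr(B)\ge e^{-2h}=e^{-p/5}$.  Conditionally on $B$, the summands are
independent, have width at most $u+v$, and are stochastically larger than
before.  If $\Pr(S>x\mid B)=0$, then $S\le x$ almost surely, so that
$Q(p+1)\le x$, which is enough.  Otherwise Corollary~\ref{tangent} gives
$\theta\ge0$ such that
\begin{equation}
\label{dom}
 \Pr(S>y,\ B)\le e^{-p-\theta(y-x-u-v)}\qquad\text{for all }y.
\end{equation}
Letting $y$ increase to $m$, we find that
$\frac13e^{-p/5}\le e^{-p+\theta(d+v)}$.  Thus $\theta\ge p/(2d)$.

Put $\lambda=\theta p/(p+1)$, so that $\lambda\ge p/(3d)$ and
$\lambda v\ge\log p$.  Let $\xi$ be a standard exponential variable.  By
(\ref{dom}), $\Pr(S>y,\ B)$ is at most the probability that
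$x+u+v+(\xi-p)/\theta>y$.  Therefore
$$ \E(e^{\lambda S};B)\le(p+1)\,e^{\lambda(x+u+v)-p+1}. $$
Moreover, since $\E(e^{\lambda X_n};X_n\ge-v)\ge1/4$,
$$ \frac{\E e^{\lambda S}}{\E(e^{\lambda S};B)}
   \le\prod_n(1+4\alpha_ne^{-\lambda v})\le e^{4h/p}\le e. $$
Using $\lambda$ in the definition of $Q$, we conclude that
$$ Q(p+1)\le x+u+v+\frac{\log(p+1)+3}{\lambda}\le x+u+\frac{9d\log p}{p}. $$
Now let $x$ decrease to $q(e^{-p})$.
\qed

\section{Tail distributions}
\label{Tail}

We come to the main result.  Let $(X_n)$ be any sequence of independent real
random variables, let $a_n$ be a median of $X_n$, and fix $1\le k\le N$.  Rank
the indices in decreasing order of $|X_n-a_n|$, breaking ties in favour of the
smaller index.  Let $A$ consist of the first $k$ indices, and let
$R=\min_{n\in A}|X_n-a_n|$.

Condition on $A$ and on the values $y=(y_n)_{n\in A}$ of the corresponding
summands.  The remaining summands are then independent, each being conditioned
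to lie in the set $I_n=I_n(A,y)$ of values that would rank it after all of $A$.
This set is an open or closed interval with centre $a_n$ and radius $R$.  Let
$g_{A,y}$ and $r_{A,y}$ be the functions of Section~\ref{Defins} formed from
$$ \Lambda_{A,y}(\theta)=\sum_{n\notin A}\log\E(e^{\theta X_n}\mid X_n\in I_n). $$
Define
$$ S^{[k]}=S_A+g_{A,y}(Z). $$
Its tail is given explicitly by
$$ \Pr(S^{[k]}>x)=\sum_{|A|=k}\int
   \Pb\Bigl(r_{A,y}\Bigl(x-\sum_{n\in A}y_n\Bigr)\Bigr)
   \prod_{n\notin A}\Pr(X_n\in I_n)\prod_{n\in A}\Pr(X_n\in dy_n). $$
These are $k$-fold integrals, however large $N$ may be.  Write $q_k$ for the
upper quantile of $S^{[k]}$, and put $F_k=(S^{[k]})^*$.

\begin{thm}
\label{tail}
There is a universal constant $c$ such that the following hold for every
sequence of independent real random variables and every $1\le k\le N$.
\begin{enumerate}
\item
\label{abs}
If $0<t<1$ and $\eps=c/((1-t)\sqrt k)<1$, then
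$$ \frac{F_k((1+2^{-k})t)}{1+\eps}\le S^*(t)
   \le\frac{F_k((1-2^{-k})t)}{1-\eps}. $$
\item
\label{one}
If $0<t<s<1$ and $\eps=c/((s-t)\sqrt k)<1$, then, with $\Delta=q(t)-q(s)$,
$$ q_k((1+2^{-k})t)-\eps\Delta\le q(t)\le q_k((1-2^{-k})t)+\eps\Delta. $$
\item
\label{pos}
If the $X_n$ are nonnegative, $k>11$, and $S^{[k]}$ is formed with $a_n=0$ in
place of the medians, then for all $0<t<1$
$$ |q_k(t)-q(t)|\le\frac{11}{k}\,q(t). $$
\end{enumerate}
\end{thm}

With $s=1/2$, part~\ref{one} measures the error against the distance from the
quantile to the median, so a heavy lower tail does no harm.

The order $k^{-1/2}$ is the true one for this formula.  For $k+1$ Rademacher
variables with $a_n=0$, the function $S^*$ takes only integer values.  On the
other hand, if $i$ is an integer near $\sqrt k$, then $|S^{[k]}|$ has continuous
mass of order $k^{-1/2}$ in $[i+\frac14,i+\frac34]$.  So for a suitable $t$,
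bounded away from $1$, both values of $F_k$ in part~\ref{abs} lie in that
interval.

To apply Theorem~\ref{saddle}, we must show that $R$ is small, apart from an
event that is negligible compared with the tail probability itself.

\begin{lemma}
\label{small}
There is a universal constant $c_0$ with the following property.  Suppose that
$x_0<x$, that $\Pr(x_0\le S\le x)\ge\gamma>0$, and that $0<\eta\le1$.  Put
$v=\eta(x-x_0)$.  If $k\ge c_0/(\gamma\eta)^2$, then
$$ \Pr(R>v,\ S+22R>x)\le2^{-k-1}\Pr(S>x). $$
\end{lemma}

\Proof  Call $n$ {\em large\/} if $|X_n-a_n|>v/2$, and let $\beta_n$ be the
probability of this.  Let $K$ be the number of large indices, and put
$\beta=\E K$ and $t=\Pr(S>x)$.  We will use repeatedly that
$$ \Pr(K\ge i)\le\sum_{|J|=i}\prod_{n\in J}\beta_n\le\beta^i/i!\le(e\beta/i)^i. $$

Let ${\cal C}(X,l)=\sup_y\Pr(y\le X\le y+l)$.  The Kolmogorov--Rogozin
inequality (Rogozin, 1961) states that, with a universal constant $C$,
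$$ {\cal C}(S,l_1)\le C\,\frac{l_1}{l}
   \Bigl(\sum_n(1-{\cal C}(X_n,l))\Bigr)^{-1/2}\qquad(0<l\le l_1). $$
An interval of length $v/2$ has $X_n$-probability at most $1-\beta_n$ if it
contains $a_n$, and at most $1/2$ if it does not.  Thus
$1-{\cal C}(X_n,v/2)\ge\beta_n/2$, and we obtain
$\beta\le8C^2/(\gamma\eta)^2$.  Let $L=\lceil c_1/(\gamma\eta)^2\rceil$, where
$c_1=\max\{48C^2,2\}$.  Then
$$ e\beta\le L/2,\qquad L\ge2/\eta,\qquad\Pr(K\ge L)\le2^{-L}\le\gamma/2. $$
Take $c_0=256c_1$, so that $k\ge128L$.  Put $j=\lceil k/2\rceil$.  If $R>v$,
then either $j$ of the indices in $A$ satisfy $X_n-a_n\ge R$, or $j$ of them
satisfy $X_n-a_n\le-R$.

Consider the first alternative.  Let $K_+$ count the indices with $X_n>a_n+v$.
The event
$$ \{K_+\ge2L\}\cap\{S'\ge x_0,\ K'<L\} $$
has probability at least $\frac\gamma2\Pr(K_+\ge2L)$.  On this event there is a
set $J$ of $L$ indices for which $X_n>a_n+v$ and $X_n'\le a_n+v/2$.  Form the
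sequence equal to $X_n$ on $J$ and to $X_n'$ elsewhere.  Its sum exceeds
$x_0+Lv/2\ge x$, it has fewer than $2L$ large indices, and these include $J$.
For each fixed $J$ this sequence has the law of $(X_n)$.  Hence
$$ \frac\gamma2\Pr(K_+\ge2L)
   \le\sum_{|J|=L}\Pr(S>x,\ K<2L,\ \text{every }n\in J\text{ is large})
   \le4^Lt. $$
So $\Pr(K_+\ge2L)\le8^Lt$.  Condition on the index at which the count first
reaches $2L$.  Since $i=j-2L\ge k/4$, we get
$$ \Pr(K_+\ge j)\le8^Lt\,(e\beta/i)^i\le8^Lt\,2^{-3k/2}\le2^{-k-2}t. $$

Now consider the second alternative, together with $S+22R>x$.  As $j\ge22$,
there is a set $J$ of $j$ large indices such that
$S_{J^c}+\sum_{n\in J}a_n>x$.  For fixed $J$, this last inequality is
independent of $(X_n)_{n\in J}$.  Its probability is at most $2^jt$, because
$\Pr(X_n\ge a_n)\ge1/2$.  Summing over $J$ bounds the probability of the second
alternative by
$$ t\,(2e\beta/j)^j\le2^{-3k}t. $$
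Adding the two bounds completes the proof.
\qed

\Proofof{Theorem~\ref{tail}}  Given $A$ and $y$, we may generate $S-S_A$ by
evaluating its conditional upper quantile at $\Pb(Z)$.  This preserves the
joint law of $S$ and $R$.  The remaining summands have width at most $2R$, so
Theorem~\ref{saddle} gives
\begin{equation}
\label{couple}
 |S-S^{[k]}|\le22R\qquad\text{almost surely.}
\end{equation}
In part~\ref{pos} the width is at most $R$, and $R\le S/k$.  Then
$(1-11/k)S\le S^{[k]}\le(1+11/k)S$, which proves that part.

For the other parts, let $c=44\sqrt{c_0}$ and $\eta=\eps/44$.  In
part~\ref{one}, take $x=q(t)$, any $x_0<q(s)$, and $\gamma=s-t$.  By
(\ref{couple}) and Lemma~\ref{small},
\begin{eqnarray*}
 \Pr(S^{[k]}>x+22v)&\le&\Pr(S>x)+\Pr(R>v,\ S+22R>x)\ <\ (1+2^{-k})t,\\
 \Pr(S^{[k]}\ge x-22v)&\ge&\Pr(S\ge x)-\Pr(R>v,\ S+22R>x)\ >\ (1-2^{-k})t.
\end{eqnarray*}
Thus $q_k((1+2^{-k})t)\le x+22v$ and $q_k((1-2^{-k})t)\ge x-22v$.  Let $x_0$
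increase to $q(s)$.

In part~\ref{abs}, take $x=S^*(t)$, any $x_0<-x$, and $\gamma=1-t$.  Apply
Lemma~\ref{small} to both $(X_n)$ and $(-X_n)$, and add, to get
$$ \Pr(R>v,\ |S|+22R>x)\le2^{-k-1}t. $$
The two estimates above now hold with $|S|$ and $|S^{[k]}|$ in place of $S$ and
$S^{[k]}$.  As $x_0$ increases to $-x$, the quantity $22v$ tends to $\eps x$.
\qed

\section{The exponential formula}
\label{Exp}

We return to formulae of the kind used in (\ref{old}), which involve only one
dimensional integrals.  Choose upper quartiles $b_n$, so that
$\Pr(X_n>b_n)\le1/4\le\Pr(X_n\ge b_n)$.  Given $t$, let $u$ be the least
nonnegative number with $\sum_n\Pr(X_n>b_n+u)\le9t/10$, and define
$$ F_+(t)=\inf_{\theta>0}\frac1\theta
   \log\Bigl(\frac{10}{t}\prod_n\E e^{\theta\min\{X_n,\,b_n+u\}}\Bigr). $$
Let $F_-(t)$ be the same quantity formed from $(-X_n)$.

\begin{thm}
\label{exp}
There is a universal $t_0>0$ such that the following holds.  Let $(X_n)$ be any
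sequence of independent real random variables, and let $m$ be a median of $S$.
For $0<t\le t_0$, put $p=\log(4/t)$ and $\delta=18(\log p)/p$.  Then
$$ q(t)-m\le F_+(t)-m\le(2+\delta)\bigl(q(t/4)-m\bigr). $$
Consequently
$$ S^*(2t)\le\max\{F_+(t),F_-(t)\}\le(3+2\delta)\,S^*(t/4). $$
\end{thm}

The constant $2$ is optimal, whatever truncation is used, and even if $t/4$ is
replaced by $\kappa t$ for any fixed $0<\kappa<1$.  Take two Bernoulli variables
with mean $\beta=\sqrt{\kappa t}$, and let $t\to0$.  Then $m=0$ and
$q(\kappa t)=1$.  Since $\beta>t$, a truncation that acts with probability at
most $t$ changes nothing.  For $0\le x\le2$ we have
$$ \E e^{\theta S}\ge\tfrac12\max\{1,\beta^2e^{2\theta}\}
   \ge\tfrac12\beta^xe^{\theta x}. $$
So the exponential bound for $\Pr(S>x)$ can be at most $t$ only if
$x\ge2-o(1)$.  This sequence has the strong L\'evy property, so that hypothesis
would not improve the constant.

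\Proof  By translation we may suppose that $b_n=0$.  Let $V$ be the sum of the
variables $\min\{X_n,u\}$.  Then $V\le S$ and $\Pr(V\ne S)\le9t/10$.  Markov's
inequality gives $\Pr(V>F_+(t))\le t/10$, whence $q(t)\le F_+(t)$.

Next, $\Pr(V\ge m)\ge1/3$ and $\log(10/t)\le p+1$.  Applying
Theorem~\ref{reverse} to $V$, we obtain
$$ F_+(t)-m\le(1+\delta/2)\bigl(q(t/4)+u-m\bigr). $$
So it suffices to show that $u\le q(t/4)-m$.  This is clear if $u=0$.  Otherwise
let $0\le u_1<u$, so that $\beta=\sum_n\Pr(X_n>u_1)>9t/10$.  For each $n$,
$$ \tfrac12\le\Pr(S\ge m)\le\Pr(X_n>0)+\Pr(X_n\le0)\Pr(S-X_n\ge m), $$
which implies that $\Pr(S-X_n\ge m)\ge1/3$.  Let $I$ count the indices with
$X_n>u_1$ and $S-X_n\ge m$.  Then $\E I\ge\beta/3$ and
$\E I^2\le\E I+\beta^2$.  By the Cauchy--Schwarz inequality, for $t\le1/20$,
$$ \Pr(S>m+u_1)\ge\Pr(I>0)\ge\frac{(\E I)^2}{\E I+\beta^2}
   \ge\frac{\beta}{3+9\beta}>\frac t4. $$
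Hence $q(t/4)\ge m+u_1$, and we let $u_1$ increase to $u$.

The last assertion follows by applying the first to $S$ and $-S$, and using
$|m|\le S^*(t/4)$.
\qed

\section{Vector valued sums}
\label{Vector}

In this section the summands take values in a separable Banach space, with norm
$|\cdot|$.  Let $(d_n)_{n\le N}$ be an integrable sequence adapted to
$({\cal F}_n)$, with ${\cal F}_0$ trivial.  Let $(e_n)$ be conditionally
independent given ${\cal F}_N$, the conditional law of $e_n$ being that of $d_n$
given ${\cal F}_{n-1}$.  The space satisfies the {\em decoupling inequality\/}
with constant $D$ if we always have
$$ \E\Bigl|\sum_nd_n\Bigr|\le D\,\E\Bigl|\sum_ne_n\Bigr|. $$
Every UMD space has this property, and so does $L_1$.  See Cox and Veraar
(2011), who build on work of Hitczenko and of McConnell.

Given $t$, let $u\ge0$ be least with $\sum_n\Pr(|X_n-X_n'|>u)\le t/2$.  By
Fubini's theorem we may choose vectors $a_n$ such that
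$\Pr(|X_n-a_n|>u)\le\Pr(|X_n-X_n'|>u)$.  Let $Y_n=X_n$ if $|X_n-a_n|\le u$, and
$Y_n=a_n$ otherwise.  Write $\nu_n$ for the law of $Y_n$, write
$h(\mu\mid\nu)$ for relative entropy, and put $p=\log(2/t)$.  Define
$$ G(t)=\sup_{\mu_1,\dots,\mu_N}
   \frac{p\int|y_1+\dots+y_N|\,d\mu_1(y_1)\cdots d\mu_N(y_N)}
        {p+\sum_nh(\mu_n\mid\nu_n)}, $$
the supremum being over probability measures of finite relative entropy.  This
reduces the tail to first moments of sums of independent variables.  It is a
mean field formula in the spirit of Chatterjee and Dembo (2016).  On the real
line, if the absolute value is moved outside the integral, it becomes the dual
form of the formula in (\ref{old}).

\begin{thm}
\label{vector}
In a space that satisfies the decoupling inequality with constant $D$, every
sequence of independent random variables satisfies
$$ \frac1{2D}\,S^*(t)\le G(t)\le24\,S^*(t/16)\qquad(0<t\le1/32). $$
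In $c_0$ there is no constant $c$ such that $S^*(t)\le c\,G(t/c)$ for all
sequences and all $t\le1/c$.
\end{thm}

\Proof  Let $V=\sum_nY_n$, so that $\Pr(V\ne S)\le t/2$.  Suppose that
$\Pr(|V|>x)>t/2$, and let $\mu$ be the law of $(Y_n)$ conditioned on this event.
Let $\mu_n^y$ be the law under $\mu$ of the $n$th coordinate given the earlier
ones.  By the chain rule for entropy,
$$ \int\sum_nh(\mu_n^y\mid\nu_n)\,d\mu(y)
   =h(\mu\mid\textstyle\bigotimes_n\nu_n)\le p. $$
Apply the decoupling inequality to the coordinates under $\mu$, and then the
definition of $G$ to the measures $\mu_n^y$.  This gives
$x<\int|\sum_ny_n|\,d\mu\le2DG(t)$.  Hence $\Pr(|V|>2DG(t))\le t/2$, which
proves the first inequality.

For the second, let $x>S^*(t/16)$.  L\'evy's inequality gives
$$ \Pr(\max_n|X_n-X_n'|>2x)\le2\Pr(|S-S'|>2x)\le t/4. $$
By independence, the sum of the individual probabilities is at most $t/2$, so
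$u\le2x$.  Also $\Pr(|V|>x)\le t$.  Thus $V-V'$ has symmetric summands bounded
by $4x$, and $\Pr(|V-V'|>2x)\le2t$.  Let $U$ be the largest norm of its partial
sums.  We use the usual Hoffmann-J{\o}rgensen argument: stopping when the norm
first exceeds $a\ge0$, and applying L\'evy's inequality to what remains, gives
$\Pr(U>a+6x)\le4t\Pr(U>a)$.  Therefore, for $j\ge0$,
$$ \Pr(|V|>(6j+1)x)\le2(4t)^j\le2e^{-jp/2}. $$
It follows that
$$ \E e^{p|V|/(24x)}\le2e^{7p/24}\sum_{j\ge0}e^{-jp/4}\le e^p. $$
The entropy inequality $\int f\,d\mu\le h(\mu\mid\nu)+\log\int e^f\,d\nu$ now
yields $G(t)\le24x$.

For the counterexample we use the inner product construction of Chor and
Goldreich (1988).  Fix $k\ge2$ and a prime $b\ge k^2$.  Form the graph on
$\{1,\dots,k\}\times{\mathbb F}_b^d$ in which $(i,\xi)$ and $(j,\zeta)$ are
adjacent when $i\ne j$ and $\xi\cdot\zeta=0$.  Let $\xi_1,\dots,\xi_k$ be
independent and uniform in ${\mathbb F}_b^d$.  Index finitely many coordinates
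of $c_0$ by the cliques of the graph, singletons included, and let $X_n$ be the
indicator of the cliques that contain $(n,\xi_n)$.  Then $|S|$ is the size of
the largest clique among the chosen vertices.  Choosing the $\xi_n$ in turn
shows that $\Pr(|S|=k)\ge b^{-k(k-1)/2}$.  So $S^*(t)=k$ for all smaller $t$,
whatever $d$ may be.

Now fix any $t\le1/32$.  We have $u=1$ and $Y_n=X_n$.  Measures with total
entropy above $kp$ contribute at most $1$ to $G(t)$, because $|S|\le k$.  For the
others, let $f_i$ be the density of the new law of $\xi_i$ with respect to the
uniform law.  Removing the set where $f_i>b^{d/4}$ loses mass at most
$4(kp+1)/(d\log b)$, and leaves a function of $L_2$ norm at most $b^{d/8}$.
Expand $I_{\xi\cdot\zeta=0}$ in additive characters and use Parseval's identity.
This shows that any two of the chosen vertices are adjacent with probability at
most
$$ \frac1b+b^{-d/4}+\frac{8(kp+1)}{d\log b}. $$
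Since $|S|$ is at most one more than the number of edges among the chosen
vertices, $G(t)\le2$ once $d$ is large.  As $k$ is arbitrary, the proof is
complete.
\qed

\section*{References}

\begin{description}
\setlength{\itemsep}{0pt}
\item[]Alfers, D. and Dinges, H. (1984). A normal approximation for beta and
gamma tail probabilities. {\em Z. Wahrsch. Verw. Gebiete\/} {\bf65}, 399--420.
\item[]Bentkus, V. (2004). On Hoeffding's inequalities. {\em Ann. Probab.}
{\bf32}, 1650--1673.
\item[]Chatterjee, S. and Dembo, A. (2016). Nonlinear large deviations.
{\em Adv. Math.} {\bf299}, 396--450.
\item[]Chor, B. and Goldreich, O. (1988). Unbiased bits from sources of weak
randomness and probabilistic communication complexity. {\em SIAM J. Comput.}
{\bf17}, 230--261.
\item[]Cox, S. and Veraar, M. (2011). Vector-valued decoupling and the
Burkholder--Davis--Gundy inequality. {\em Illinois J. Math.} {\bf55}, 343--375.
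\item[]Fan, X., Grama, I. and Liu, Q. (2015). Sharp large deviation results for
sums of independent random variables. {\em Sci. China Math.} {\bf58},
1939--1958; see also arXiv:1206.2501.
\item[]Hahn, M. G. and Klass, M. J. (1997). Approximation of partial sums of
arbitrary i.i.d.\ random variables and the precision of the usual exponential
upper bound. {\em Ann. Probab.} {\bf25}, 1451--1470.
\item[]Hitczenko, P. and Montgomery-Smith, S. (2001). Measuring the magnitude of
sums of independent random variables. {\em Ann. Probab.} {\bf29}, 447--466.
Numbering follows arXiv:math/9909054.
\item[]Karlin, S. and McGregor, J. (1959). Coincidence probabilities.
{\em Pacific J. Math.} {\bf9}, 1141--1164.
\item[]Klass, M. J. and Nowicki, K. (2007). Uniformly accurate quantile bounds
via the truncated moment generating function: the symmetric case.
{\em Electron. J. Probab.} {\bf12}, 1276--1298.
\item[]Klass, M. J. and Nowicki, K. (2010). Uniformly accurate quantile bounds
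for sums of arbitrary independent random variables. {\em J. Theoret. Probab.}
{\bf23}, 1068--1091.
\item[]Lata{\l}a, R. (1997). Estimation of moments of sums of independent real
random variables. {\em Ann. Probab.} {\bf25}, 1502--1513.
\item[]Lugannani, R. and Rice, S. (1980). Saddle point approximation for the
distribution of the sum of independent random variables. {\em Adv. Appl.
Probab.} {\bf12}, 475--490.
\item[]Rogozin, B. A. (1961). An estimate for concentration functions.
{\em Theory Probab. Appl.} {\bf6}, 94--97.
\item[]Shevtsova, I. G. (2010). An improvement of convergence rate estimates in
the Lyapunov theorem. {\em Dokl. Math.} {\bf82}, 862--864.
\item[]Talagrand, M. (1995). The missing factor in Hoeffding's inequalities.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf31}, 689--702.
\item[]Zubkov, A. M. and Serov, A. A. (2013). A complete proof of universal
inequalities for the distribution function of the binomial law.
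{\em Theory Probab. Appl.} {\bf57}, 539--544.
\end{description}

\end{document}
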